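\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\h}{\mathbb{H}}
\newcommand{\Ho}{\mathscr{H}}
\DeclareMathOperator{\arcsinh}{arcsinh}
\DeclareMathOperator{\arccosh}{arccosh}

\begin{document}

\title[Translating catenoids in $\h^3$]{A short construction of the
translating catenoids of hyperbolic $3$-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of de Lima, Ramos and dos Santos on
the existence and limiting behaviour of the translating catenoids of mean
curvature flow in $\h^3$. The proof rests on two facts about the profile
curve: it turns by at most $\pi$, and it lies outside the Euclidean
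catenary with the same neck. Together they bound the width of the slab
containing the surface by an explicit function of the neck radius, which
tends to zero for both small and large necks. The same approach classifies
the rotational translators and produces the grim reapers. We also shorten
the description of the helicoidal rotators.
\end{abstract}

\maketitle

\section{Introduction}

Among the solutions to mean curvature flow (MCF), the \emph{solitons} are
those which move by a one-parameter group of ambient isometries. Their
initial surfaces are called \emph{translators} when the group consists of
translations, and \emph{rotators} when it consists of rotations. In $\R^3$,
the basic translators are the grim reaper cylinder, the bowl of Altschuler
and Wu~\cite{AW}, and the rotational annuli of Clutterbuck, Schn\"urer and
Schulze~\cite{CSS}. Helicoidal rotators were found by
Halldorsson~\cite{Ha}.

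De Lima, Ramos and dos Santos~\cite{LRS} obtained counterparts of these
surfaces in hyperbolic space $\h^3$. The result which concerns us most,
\cite[Theorem~3.10]{LRS}, provides a family of rotational annuli
$\Sigma_r$, the \emph{translating catenoids}, indexed by the neck radius
$r>0$. Each lies in a slab between two horospheres, and the slab collapses
both as $r\to0$ and as $r\to\infty$. These annuli are the barriers with
which cylindrically bounded translators are excluded in~\cite{LRS}, and
with which de Lima and Ramos~\cite{LR} prove that horospheres are
dynamically stable.

In~\cite{LRS}, the surface $\Sigma_r$ is glued from a neck and two ends,
which are studied through different equations. The collapse of the slab
then takes six claims. The limits $r\to0$ and $r\to\infty$ are treated
separately, the former by contradiction along sequences, once for each end.
The extension to higher dimensions in~\cite{LR} refers to the same
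reasoning, and we know of no other proof.

In this paper, we obtain the whole profile curve as one maximal solution
$d=d(z)$ of one equation, and we use only two consequences of that
equation. The first is that the curve turns by at most $\pi$, which bounds
$\int d(z)z^{-2}\,dz$. The second is that the flux $d/\sqrt{1+(d')^2}$ is
largest at the neck, which gives $d(z)\ge r\cosh((z-1)/r)$. Inserting the
second fact into the first settles both limits for both ends at once, with
a rate (Theorem~\ref{th-catenoids}). The classification of rotational
translators follows from the same lemma (Theorem~\ref{th-uniqueness}).

The equation for $d$, and the device of integrating $(\arctan d')'$ after
applying the inequality of arithmetic and geometric means, are taken
from~\cite{LRS}. The turning angle and integral identities had been used by
M\o ller~\cite{Mo} to estimate the annuli of~\cite{CSS}. The flux is the
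classical first integral of the Euclidean catenoid (cf.~\cite{KKS}). What
we add is its monotonicity in the present setting, and the resulting
comparison with the catenary.

We also give short proofs of the two other constructions of non-minimal
solitons in~\cite{LRS}, namely the grim reapers
(Theorem~\ref{th-reapers}) and the helicoidal rotators
(Theorem~\ref{th-rotators}). The proof of Theorem~\ref{th-catenoids} is
independent of them, and no result of~\cite{LRS} is assumed anywhere.

Section~\ref{sec-prelim} fixes the notation and writes the soliton equation
in Euclidean terms. Translators are the subject of
Section~\ref{sec-translators}, and rotators that of
Section~\ref{sec-rotators}.

\section{Preliminaries}\label{sec-prelim}

We realize $\h^3$ as the half-space $\{(x,y,z)\in\R^3\mid z>0\}$ with the
metric $\langle\,,\rangle=z^{-2}\langle\,,\rangle_e$, where
$\langle\,,\rangle_e$ is the Euclidean metric. Its asymptotic boundary is
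$\{z=0\}\cup\{\infty\}$. We write $\Ho_c$ for the horosphere $\{z=c\}$, and
$\Ho:=\Ho_1$. The isometries of $\h^3$ which fix $\infty$ are the Euclidean
similarities
\begin{equation}\label{eq-isometries}
(q,z)\mapsto(cAq+q_0,\,cz),\qquad c>0,\quad A\in O(2),\quad q_0\in\R^2.
\end{equation}

Mean curvature will mean the average of the principal curvatures. If a
surface has Euclidean unit normal $\bar\eta$ and Euclidean mean curvature
$\bar H$, then its hyperbolic mean curvature with respect to
$\eta=z\bar\eta$ is $H=z\bar H+\bar\eta_3$
(see \cite[Lemma~10.1.1]{Lo}).

\subsection{Mean curvature flow}
Let $\xi$ be a Killing field of $\h^3$. A surface carried by the flow of
$\xi$ has normal velocity $\langle\xi,\eta\rangle$, so it moves by MCF
exactly when $H=\langle\xi,\eta\rangle$ (cf.~\cite{HS}). By the formula for
$H$, this is the equation
\begin{equation}\label{eq-soliton}
z^2\bar H=\langle\xi-ze_3,\bar\eta\rangle_e .
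\end{equation}
We speak of a \emph{translator} when $\xi=(x,y,z)$, the generator of the
hyperbolic translations $\Gamma_t(p)=e^tp$, and of a \emph{rotator} when
$\xi=(-y,x,0)$.

\section{Translators to MCF in $\h^3$}\label{sec-translators}

For translators, equation~\eqref{eq-soliton} becomes
\begin{equation}\label{eq-translator}
z^2\bar H=x\bar\eta_1+y\bar\eta_2 .
\end{equation}
It is satisfied by every $\Ho_c$, and it is invariant under $\Gamma_t$.

\subsection{Rotational translators}
Set $s=\sqrt{x^2+y^2}$. A \emph{rotational} surface is one obtained by
revolving a profile curve of the $(s,z)$-plane about the $z$-axis. Let dots
denote derivatives with respect to the Euclidean arc length of the profile,
and write $\dot s=\cos\theta$, $\dot z=\sin\theta$.

\begin{lemma}\label{lem-ode}
Away from the axis, a rotational surface is a translator if and only if
\begin{equation}\label{eq-theta}
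\dot\theta=-\sin\theta\left(\frac{2s}{z^2}+\frac1s\right).
\end{equation}
For a profile of the form $s=d(z)$, respectively $z=\phi(s)$, this reads
\begin{align}
(\arctan d')'&=\frac{2d}{z^2}+\frac1d,\label{eq-d}\\
\phi''&=-\phi'\bigl(1+(\phi')^2\bigr)
\left(\frac{2s}{\phi^2}+\frac1s\right).\label{eq-phi}
\end{align}
\end{lemma}

\begin{proof}
For the normal $(-\sin\theta,\cos\theta)$, the Euclidean principal
curvatures are $\dot\theta$ and $\sin\theta/s$. Thus~\eqref{eq-translator}
says that $z^2(\dot\theta+\sin\theta/s)=-2s\sin\theta$, which
is~\eqref{eq-theta}. For the graphs, use $d'=\cot\theta$ and
$\phi'=\tan\theta$.
\end{proof}

We regard~\eqref{eq-d} as a second order equation in the region $z>0$,
$d>0$. Its solutions are strictly convex. For a solution on an interval
$(a,b)$, define the \emph{flux} $F:=d/\sqrt{1+(d')^2}$. Then
\begin{gather}
\int_a^b\left(\frac{2d}{z^2}+\frac1d\right)dz\le\pi,\label{eq-turn}\\
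(\log F)'=\frac{d'}{d}-d'\,(\arctan d')'=-\frac{(d^2)'}{z^2},
\label{eq-flux}
\end{gather}
where~\eqref{eq-turn} holds because $|\arctan d'|<\pi/2$. These are the two
facts on which the construction rests.

\begin{lemma}\label{lem-maximal}
Let $d\colon(a,b)\to(0,\infty)$ be a maximal solution of~\eqref{eq-d}. Then
$0<a<b<4a$, and $d\to+\infty$ at both endpoints.
\end{lemma}

\begin{proof}
The integrand in~\eqref{eq-turn} is at least $2\sqrt2/z$. Hence $a>0$,
$b<\infty$ and $b/a\le e^{\pi/(2\sqrt2)}<4$.

Being convex, $d$ is monotone near each endpoint. Suppose that $d\le C$
near one of them. Then $(d^2)'/z^2$ is integrable there,
so~\eqref{eq-flux} gives $F\ge c$ for some $c>0$. Consequently
$c\le d\le C$ and $|d'|\le d/F\le C/c$. Thus $(z,d,d')$ stays in a compact
subset of $(0,\infty)^2\times\R$, which contradicts maximality.
\end{proof}

We can now prove \cite[Theorem~3.10]{LRS}. The
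estimate~\eqref{eq-width} and the convergence of all derivatives in (iv)
are additions to the original statement. We denote by $\mathcal D_r$ the
open Euclidean disk of $\Ho$ with center $(0,0,1)$ and radius $r$.

\begin{theorem}\label{th-catenoids}
For each $r>0$ there are a properly embedded rotational translator
$\Sigma_r$, diffeomorphic to an annulus, and numbers $0<r^-<1<r^+$ with the
following properties.
\begin{itemize}
\item[\rm i)] $\Sigma_r$ lies between $\Ho_{r^-}$ and $\Ho_{r^+}$, and its
asymptotic boundary is $\{\infty\}$.
\item[\rm ii)] $\Sigma_r=\Sigma_r^-\cup\Sigma_r^+$, where $\Sigma_r^\pm$
are vertical graphs over $\Ho\setminus\mathcal D_r$.
\item[\rm iii)] Both graphs have boundary $\partial\mathcal D_r$. Apart
from this circle, $\Sigma_r^+$ lies above $\Ho$ and $\Sigma_r^-$ lies below
it. The graph $\Sigma_r^\pm$ is asymptotic to $\Ho_{r^\pm}$.
\end{itemize}
The surfaces $\Sigma_r$ are pairwise noncongruent, and
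\begin{equation}\label{eq-width}
|r^\pm-1|\le r\arcsinh\left(8\pi/r^2\right).
\end{equation}
In particular, $r^\pm\to1$ both as $r\to0$ and as $r\to\infty$. Finally:
\begin{itemize}
\item[\rm iv)] As $r\to0$, $\Sigma_r$ converges to $\Ho$ with multiplicity
two on compact subsets of $\h^3\setminus\{(0,0,1)\}$. The convergence holds
in $C^k$ for every $k$, hence in $C^{2,\alpha}$.
\item[\rm v)] As $r\to\infty$, $\Sigma_r$ leaves every compact subset of
$\h^3$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $d$ be the maximal solution of~\eqref{eq-d} with $d(1)=r$ and
$d'(1)=0$, let $(r^-,r^+)$ be its domain, and set $\Sigma_r:=\{s=d(z)\}$.
By Lemma~\ref{lem-maximal}, $1/4<r^-<1<r^+<4$ and $d\to+\infty$ at $r^\pm$.
So $\Sigma_r$ is a properly embedded annular translator satisfying (i). By
strict convexity, $d'$ has the sign of $z-1$. Hence the two branches of $d$
have inverses
\[
\phi_-\colon[r,\infty)\to(r^-,1],\qquad \phi_+\colon[r,\infty)\to[1,r^+),
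\]
with $\phi_\pm(r)=1$ and $\phi_\pm(s)\to r^\pm$ as $s\to\infty$. Their
graphs give (ii) and (iii), and (v) holds because $s\ge r$ on $\Sigma_r$.

By~\eqref{eq-flux}, $F$ increases for $z<1$ and decreases for $z>1$. Thus
$F\le F(1)=r$, that is, $(d')^2\ge(d^2-r^2)/r^2$. Equivalently,
\begin{equation}\label{eq-slope}
|\phi_\pm'(s)|\le\frac{r}{\sqrt{s^2-r^2}}\qquad(s>r).
\end{equation}
Integration from $r$ gives $|\phi_\pm(s)-1|\le r\arccosh(s/r)$, which means
that $d(z)\ge r\cosh((z-1)/r)$. We insert this in~\eqref{eq-turn} and use
$z<4$:
\[
\pi\ \ge\ \int_{r^-}^{r^+}\frac{2d}{z^2}\,dz
\ \ge\ \frac r8\int_{r^-}^{r^+}\cosh\frac{z-1}{r}\,dz
\ \ge\ \frac{r^2}{8}\sinh\frac{|r^\pm-1|}{r}.
\]
This is~\eqref{eq-width}. Its right-hand side is $O(r\log(1/r))$ as $r\to0$
and $O(1/r)$ as $r\to\infty$, so $r^\pm\to1$ in both cases.

For (iv), let $K\subset\h^3\setminus\{(0,0,1)\}$ be compact. Choose
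$0<\delta<R$ so that $K$ is contained in $\{s\le R\}$ and misses
$\{s\le\delta,\ |z-1|\le\delta\}$. By~\eqref{eq-width}, for small $r$ the
set $\Sigma_r\cap K$ lies in the graphs of $\phi_\pm$ over
$\delta\le s\le R$. There, \eqref{eq-width} and~\eqref{eq-slope} show that
$(\phi_\pm,\phi_\pm')\to(1,0)$ uniformly as $r\to0$. Since $\phi_\pm$ and
the constant $1$ solve the same smooth equation~\eqref{eq-phi}, all higher
derivatives converge as well.

Lastly, an isometry taking $\Sigma_r$ to $\Sigma_{\tilde r}$ fixes $\infty$
by (i), so it has the form~\eqref{eq-isometries}. It therefore matches the
sets where the tangent planes are vertical, which are the circles
$\partial\mathcal D_r$ and $\partial\mathcal D_{\tilde r}$. Both lie at
height $1$, so $c=1$ and $r=\tilde r$.
\end{proof}

Lemma~\ref{lem-maximal} concerns all solutions of~\eqref{eq-d}, so it also
yields \cite[Theorem~3.17]{LRS}. The translation $\Gamma_t$ appears because
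we placed every neck at height $1$.

\begin{theorem}\label{th-uniqueness}
A connected rotational translator is an open subset either of some $\Ho_c$
or of some $\Gamma_t(\Sigma_r)$.
\end{theorem}

\begin{proof}
The surface can meet the axis only at isolated points, and removing them
does not disconnect it. As $\Ho_c$ and $\Gamma_t(\Sigma_r)$ are closed, we
may assume that $s>0$ on the profile. If $\sin\theta$ vanishes at one
point, uniqueness for~\eqref{eq-theta} makes the profile horizontal.
Otherwise, the profile is part of the graph of a maximal solution
of~\eqref{eq-d}. By Lemma~\ref{lem-maximal}, this solution has a minimum at
some height $e^t$. Applying $\Gamma_{-t}$ moves the minimum to height $1$,
and so turns the graph into the profile of some $\Sigma_r$.
\end{proof}

\begin{remark}
In $\h^{n+1}$, $n\ge2$, the right-hand side of~\eqref{eq-d} is replaced by
$nd/z^2+(n-1)/d$ (see~\cite{LR}), so~\eqref{eq-turn} still holds. The flux
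$F=d^{n-1}/\sqrt{1+(d')^2}$ satisfies $(\log F)'=-\frac n2(d^2)'/z^2$, and
$F\le r^{n-1}$ gives $\sqrt{1+(d')^2}\ge(d/r)^{n-1}\ge d/r$. Hence the
proof of Theorem~\ref{th-catenoids} applies, with the same constants, in
every dimension.
\end{remark}

\subsection{Parabolic translators}
A \emph{parabolic cylinder} is the product of the $x$-axis with a curve of
the $(y,z)$-plane. One of its Euclidean principal curvatures vanishes, so
Lemma~\ref{lem-ode} holds for it with $y$ in place of $s$ and without the
terms $1/s$ and $1/d$. For a profile $y=d(z)$, where $d$ may now have
either sign, the translator equation and the analogue of~\eqref{eq-flux}
are
\begin{equation}\label{eq-cyl}
(\arctan d')'=\frac{2d}{z^2},\qquad
\left(\log\sqrt{1+(d')^2}\right)'=\frac{(d^2)'}{z^2}.
\end{equation}
The next result is \cite[Theorem~3.20]{LRS}.

\begin{theorem}\label{th-reapers}
For each $\lambda\ge0$, the problem
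\[
\phi''=-\phi'\bigl(1+(\phi')^2\bigr)\frac{2y}{\phi^2},\qquad
\phi(0)=1,\quad\phi'(0)=\lambda,
\]
has a positive solution on $\R$. The entire graphs
$G_\lambda:=\{z=\phi(y)\}$, called \emph{grim reapers}, are complete and
pairwise noncongruent translators, and $G_0=\Ho$. For $\lambda>0$,
$G_\lambda$ lies between two horospheres $\Ho_{\lambda^-}$ and
$\Ho_{\lambda^+}$, and its half $\{\pm y>0\}$ is asymptotic to
$\Ho_{\lambda^\pm}$.
\end{theorem}

\begin{proof}
For $\lambda=0$, take $\phi=1$. For $\lambda>0$, let $d$ be the maximal
solution of~\eqref{eq-cyl} with $d(1)=0$ and $d'(1)=1/\lambda$, and let
$(\lambda^-,\lambda^+)$ be its domain. On the largest interval about $1$
where $d'>0$, both $d$ and $d''$ have the sign of $z-1$, so that
$d'\ge1/\lambda$. This interval is therefore the whole domain, and
\[
\frac2\lambda\int_{\lambda^-}^{\lambda^+}\frac{|z-1|}{z^2}\,dz
\le\int_{\lambda^-}^{\lambda^+}|(\arctan d')'|\,dz\le\pi .
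\]
The function $|z-1|/z^2$ is integrable neither at $0$ nor at $\infty$, so
$0<\lambda^-<\lambda^+<\infty$. If $d$ were bounded near an endpoint, the
second identity in~\eqref{eq-cyl} would bound $d'$ there, contradicting
maximality. Hence $d$ is a diffeomorphism onto $\R$. Its inverse $\phi$
solves the stated problem and tends to $\lambda^\pm$ as $y\to\pm\infty$.

Each $G_\lambda$ is properly embedded, hence complete, and has asymptotic
boundary $\{\infty\}$. A congruence between two grim reapers thus has the
form~\eqref{eq-isometries}, and preserves the largest Euclidean slope,
which is $\lambda$.
\end{proof}

\begin{remark}
Suppose that a connected parabolic cylinder is a translator and that its
profile meets $\{y=0\}$. By uniqueness for the profile equation, it is
contained in $\{y=0\}$ or, up to $\Gamma_t$ and $y\mapsto-y$, in a grim
reaper. In the arXiv version of \cite[Theorem~3.23]{LRS}, this
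classification is stated with no condition on the profile, but some
condition is needed. Indeed, the maximal solution of~\eqref{eq-cyl} with
$d(1)=1$ and $d'(1)=0$ is strictly convex, and satisfies $d\ge1$ and
$\int 2d/z^2\,dz\le\pi$. As in the last proof, its domain is relatively
compact in $(0,\infty)$ and $d\to+\infty$ at both ends. The resulting
complete translator has asymptotic boundary $\{\infty\}$ and has vertical
tangent planes along a line. By~\eqref{eq-isometries}, it is congruent
neither to a grim reaper nor to a totally geodesic plane.
\end{remark}

\section{Rotators to MCF in $\h^3$}\label{sec-rotators}

Let $J$ be the rotation of $\R^2$ by $\pi/2$, and let
$\alpha\colon\R\to\R^2$ be a curve of unit speed, with $T=\alpha'$, $N=JT$
and $T'=kN$. For $h>0$, the \emph{helicoidal surface of pitch $h$}
generated by $\alpha$ is
\[
X(u,v)=e^{hv}\bigl(e^{vJ}\alpha(u),1\bigr),\qquad(u,v)\in\R^2.
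\]
Following Halldorsson~\cite{Ha}, we use the functions
$\tau=\langle\alpha,T\rangle_e$ and $\mu=\langle\alpha,N\rangle_e$. With
$\rho=|\alpha|$, they satisfy
\begin{equation}\label{eq-frenet}
\tau'=1+k\mu,\qquad\mu'=-k\tau,\qquad\rho^2=\tau^2+\mu^2,\qquad
(\rho^2)'=2\tau .
\end{equation}
We also set $w=\tau+h\mu$ and $m=h\tau-\mu$.

\begin{lemma}\label{lem-helicoidal}
The surface $X$ is a rotator if and only if
\begin{equation}\label{eq-k}
k=\frac{m+2(h^2+w^2)(\tau+w/h)}{(1+h^2)\rho^2+h^2}.
\end{equation}
\end{lemma}

\begin{proof}
The screw motions which preserve the surface also preserve $\xi$, so it is
enough to compute at $v=0$. There, $X_u=(T,0)$, $X_v=(mT+wN,h)$ and
$\bar\eta=(hN,-w)/W$, where $W^2=h^2+w^2$. The Euclidean first fundamental
form has coefficients $1,m,G$, with $G=(1+h^2)\rho^2+h^2$, and determinant
$W^2$. The second has coefficients $hk/W$, $h/W$, $hm/W$. Hence
$\bar H=h(kG-m)/(2W^3)$. The right-hand side of~\eqref{eq-soliton} equals
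$(h\tau+w)/W$, and solving for $k$ gives~\eqref{eq-k}.
\end{proof}

We now prove \cite[Theorem~4.4]{LRS}. The first claim below follows the
argument given there (see also~\cite{Ha,Pi}). The second replaces the study
of the zeros of $k$ and of the limits of $\tau$, $\mu$ and $\tau/\mu$ by a
single barrier.

\begin{theorem}\label{th-rotators}
For every $h>0$, there is a one-parameter family of complete helicoidal
rotators of pitch $h$. The generating curve of any helicoidal rotator has a
unique point closest to the origin. This point divides it into two
unbounded, properly embedded arms, each of which winds infinitely many
times around the origin.
\end{theorem}

\begin{proof}
With $k$ given by~\eqref{eq-k}, the equations $\alpha'=T$, $T'=kJT$ form a
smooth system on $\R^2\times\mathbb S^1$. Its solutions exist on all of
$\R$, because $|\alpha'|=1$. The right-hand side of~\eqref{eq-k} is odd in
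$(\tau,\mu)$, so $u\mapsto\alpha(-u)$ is a solution whenever $\alpha$ is.
It therefore suffices to study an arbitrary solution as $u\to+\infty$.

\begin{claim}\label{cl-proper}
The function $\tau$ has at most one zero, and $\rho\to\infty$ as
$u\to+\infty$.
\end{claim}

At a point where $\tau=0$, \eqref{eq-frenet} and~\eqref{eq-k} give
\[
\tau'=\frac{h^2(1+\mu^2)(1+2\mu^2)}{(1+h^2)\mu^2+h^2}>0 .
\]
So $\tau$ has at most one zero, and $\rho$ is eventually monotone. Suppose
that $\rho$ is bounded on $[0,\infty)$. Since $\tau'$ is a continuous
function of $(\tau,\mu)$, compactness provides $\delta>0$ such that
$\tau'\ge\delta$ whenever $u\ge0$ and $|\tau|\le\delta$. Then
$|\tau|>\delta$ for all large $u$. As $(\rho^2)'=2\tau$, this contradicts
the boundedness of $\rho$, and the claim follows.

Thus $\rho\to\infty$ in both directions. It attains its minimum at the only
zero $u_0$ of $\tau$, and is strictly monotone on each side of $u_0$. So
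both arms are unbounded and properly embedded. Moreover, $X$ is a proper
immersion, hence complete. The data $\alpha(0)=(0,c)$, $T(0)=(1,0)$,
$c\ge0$, give the required family, whose members are distinguished by
$c=\min\rho$.

\begin{claim}
The polar angle $\omega$ of $\alpha$ tends to $+\infty$ as $u\to+\infty$.
\end{claim}

For $u>u_0$ we have $\tau>0$, so we may set $\beta=\arctan(-\mu/\tau)$.
By~\eqref{eq-frenet},
\[
\beta'=k+\frac{\mu}{\rho^2},\qquad
\omega'=-\frac{\mu}{\rho^2}=(\log\rho)'\tan\beta .
\]
Let $\beta_0=\arctan(1/(2h))$. When $\beta\le\beta_0$, the point
$(\tau,\mu)$ lies in the closed sector $\{\tau\ge0,\ \tau+2h\mu\ge0\}$. On
this sector, the linear function $w$ is positive except at the origin, so
$w\ge c_0\rho$ for some $c_0>0$. Then~\eqref{eq-k} gives
\[
k\ge\frac{2c_0^3\rho^3/h-\rho}{(1+h^2)\rho^2+h^2},
\]
and the right-hand side tends to $+\infty$ with $\rho$. By
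Claim~\ref{cl-proper}, for large $u$ we therefore have $\beta'\ge1$
whenever $\beta\le\beta_0$. It follows that $\beta>\beta_0$ from some point
on. From then on $\omega'\ge(\log\rho)'/(2h)$, so $\omega\to+\infty$. This
proves the claim and the theorem.
\end{proof}

\end{document}
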